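\documentclass[reqno,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\title[A corrected energy for a complex potential]
{A short proof of decay for a wave equation with trapping and a complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reals}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\pomega}{\nabla_\omega}
\newcommand{\Slap}{\Delta_\omega}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ub}{\bar u}
\newcommand{\vb}{\bar v}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of Andersson, Blue, and Nicolas
for a model wave equation whose complex potential is nonzero at the
trapped set. After one explicit correction to the energy, the energy
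bound and the Morawetz estimate follow from classical multipliers alone.
The refined estimate for $|u||\pt u|$ then follows from an elementary
inequality for an ordinary differential equation.
\end{abstract}

\maketitle

\section{Introduction}
Let $u$ be the complex-valued solution on
$M=\Reals_t\times\Reals_x\times S^2_\omega$ of
\begin{gather}
\left(-\pt^2+\px^2+V(\Slap-N)+i\epsilon W\right)u=0,
\qquad V=\frac{1}{1+x^2},
\label{eq:Model}\\
u|_{t=0}=\psi_0,\qquad \pt u|_{t=0}=\psi_1 .\nonumber
\end{gather}
The function $W=W(x,\omega)$ is smooth and real, satisfies $|W|\leq1$,
and vanishes for $|x|\geq R$. It need not vanish at $x=0$, where trapping
occurs. In \cite{ABN} the constant $N$ is taken sufficiently large; here
any $N>10$ will do. Writing $\Sigma_t=\{t\}\times\Reals\times S^2$, with
measure $\di x\,\di^2\omega$, we define the energy and the Morawetz bulk
by
\begin{align*}
E(t)&=\frac12\int_{\Sigma_t}|\pt u|^2+|\px u|^2
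 +V\left(|\pomega u|^2+N|u|^2\right),\\
B(t)&=\int_{\Sigma_t}\frac{|\px u|^2}{1+x^2}
 +\frac{x^2}{1+x^2}\left(\frac{|\pomega u|^2}{1+|x|^3}
 +\frac{|\pt u|^2}{1+x^2}\right)+\frac{|u|^2}{1+|x|^3}.
\end{align*}
Our purpose is to reprove the main theorem of Andersson, Blue, and
Nicolas \cite{ABN}.

\begin{theorem}\label{thm:Main}
There are positive constants $\epsilon_0$ and $C$, depending only on $N$
and $R$, such that, for $0\leq\epsilon\leq\epsilon_0$, every solution with
$E(0)<\infty$ satisfies
\begin{subequations}
\begin{align}
\sup_{t\in\Reals}E(t)&\leq CE(0),\label{eq:EnergyBound}\\
\int_\Reals B(t)\,\di t&\leq CE(0),\label{eq:Classical}\\
\int_M\frac{|u||\pt u|}{1+|x|^3}\,\di t\,\di x\,\di^2\omega
&\leq CE(0).\label{eq:Refined}
\end{align}
\end{subequations}
\end{theorem}

Equation \eqref{eq:Model} models the Fackerell--Ipser equation \cite{FI}
for the Maxwell field outside a rotating black hole. The difficulty is
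that the energy changes at the rate $\epsilon\int W\Im(\ub\pt u)$, while
$B$ controls only $x\pt u$ near $x=0$, and trapping forces some such loss
\cite{Ralston}. In \cite{ABN}, the solution is cut off in time and
Fourier transformed. A multiplier rescaled by a power of the frequency,
following \cite{BlueSoffer}, then gains a fraction of a time derivative,
and this gain is fed back into the energy identity. Andersson and Blue
\cite{AB} treat the same term on the Kerr background, also with a Fourier
transform in time.

We show that $B$ already controls this term, up to a total time
derivative. Adding that derivative to the energy identity gives
\eqref{eq:EnergyBound} and \eqref{eq:Classical} with no Fourier
transform, time cut-off, or refined estimate. The computation uses the
familiar divergence structure of the null form $\Im(\px\ub\,\pt u)$. The
device of writing $1=\px x$ at the trapped set and integrating by parts
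is also known. Holzegel and Kauffman \cite{HK} use it, after commuting
with a vector field, to treat first-order perturbations on Schwarzschild
at a higher level of regularity, and a related inequality appears in
\cite{MaSzeftel}. We have not found it used to correct the energy for a
complex potential. The Morawetz multiplier is that of \cite{ABN}, with a
simpler zeroth-order part.

Estimate \eqref{eq:Refined} plays no role in the proof of the other two.
Because the moduli are inside the integral, it does not follow from the
fractional gain in \cite{ABN} alone; see remark \ref{rem:Modulus}. We
obtain it by improving the weight on $|\pt u|^2$ from $x^2$ to
$|x|^{1/2}$. Such improvements, even to a logarithmic weight, are due to
Marzuola, Metcalfe, Tataru, and Tohaneanu \cite{MMTT}; see also
\cite{SterbenzTataru}. We follow their reduction to an ordinary
differential equation, which is our only use of the Fourier transform,
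but replace their WKB analysis by one weighted identity of Rellich type.
Weighted pointwise energies of this sort are a standard tool for
resolvent estimates, as in \cite{DatchevShapiro}. No estimate from any of
these papers is assumed below.

Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $N$
and $R$. We take the data to be smooth and compactly supported, so that
$u$ is smooth and compactly supported on each $\Sigma_t$. Such data are
dense in the energy norm, and the general case follows by Fatou's lemma.

\section{A corrected energy estimate}
Multiplying \eqref{eq:Model} by $\pt\ub$ and integrating the real part
over $\Sigma_t$ gives
\begin{align}
\frac{\di E}{\di t}=\epsilon\int_{\Sigma_t}W\Im(\ub\pt u).
\label{eq:Energy}
\end{align}
Fix $\zeta\in C_c^\infty(\Reals)$ with $\zeta=1$ on $[-R,R]$, and put
\begin{align*}
A(x,\omega)=\zeta(x)\int_0^xW(y,\omega)\,\di y,
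\qquad
\tilde E(t)=E(t)+\epsilon\int_{\Sigma_t}A\Im(\ub\px u).
\end{align*}
Both $A$ and $\px A-W=\zeta'\int_0^xW\,\di y$ have compact support and are
bounded by $C|x|$. In particular,
\begin{align}
|\tilde E-E|\leq C\epsilon E .
\label{eq:Equivalence}
\end{align}
Every smooth function satisfies
\begin{align*}
\pt\Im(\ub\px u)=\px\Im(\ub\pt u)-2\Im(\px\ub\,\pt u).
\end{align*}
We multiply this by $\epsilon A$, integrate by parts in $x$, and add
\eqref{eq:Energy}, to obtain
\begin{align*}
\frac{\di\tilde E}{\di t}
=\epsilon\int_{\Sigma_t}(W-\px A)\Im(\ub\pt u)-2A\Im(\px\ub\,\pt u).
\end{align*}
The integrand is supported in a fixed compact range of $x$, where it is
bounded by $C(|u|+|\px u|)\,|x\pt u|$. By the Cauchy--Schwarz inequality,
\begin{align}
\left|\frac{\di\tilde E}{\di t}\right|\leq C\epsilon B .
\label{eq:Corrected}
\end{align}

\section{The Morawetz estimate}
Let
\begin{align*}
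f=\arctan x,\qquad q=\tfrac12V^2,\qquad
P(t)=\int_{\Sigma_t}\Re\big((f\px\ub+q\ub)\pt u\big).
\end{align*}
Since $f$ is bounded and $q^2\leq V$, we have $|P|\leq CE$.
Differentiating $P$, substituting for $\pt^2u$ from \eqref{eq:Model}, and
integrating by parts gives
\begin{align*}
-\frac{\di P}{\di t}=\int_{\Sigma_t}
&\left(\tfrac12f'-q\right)|\pt u|^2+\left(\tfrac12f'+q\right)|\px u|^2
 -\tfrac12q''|u|^2\\
&+\left(qV-\tfrac12(fV)'\right)\left(|\pomega u|^2+N|u|^2\right)
 -\epsilon fW\Im(\ub\px u).
\end{align*}
From $f'=V$, $V'=-2xV^2$, and $xf\geq x^2V$, the coefficients satisfy
\begin{align*}
\tfrac12f'-q&=\tfrac12x^2V^2,
&\tfrac12f'+q&\geq\tfrac12V,\\
-\tfrac12q''&=(1-5x^2)V^4,
&qV-\tfrac12(fV)'&=V^2\left(xf-\tfrac12x^2V\right)\geq\tfrac12xfV^2 .
\end{align*}
The weight $xfV^2$ is comparable to $x^2V/(1+|x|^3)$. As $N>10$, the
total coefficient of $|u|^2$ is at least
\begin{align*}
V^4+\left(\tfrac N2-5\right)xfV^2\gtrsim\frac{1}{1+|x|^3}.
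\end{align*}
The term containing $W$ is bounded by $C\epsilon B$. Hence
\begin{align}
\frac{\di P}{\di t}\leq-cB+C\epsilon B .
\label{eq:Morawetz}
\end{align}

Now fix $\eta>0$ such that $\eta|P|\leq E/4$. If $\epsilon_0$ is small
enough, then \eqref{eq:Equivalence}, \eqref{eq:Corrected}, and
\eqref{eq:Morawetz} give
\begin{align*}
\tfrac12E\leq\tilde E+\eta P\leq\tfrac32E,
\qquad
\frac{\di}{\di t}(\tilde E+\eta P)\leq-\tfrac12c\eta B .
\end{align*}
Therefore $E(T)+c\eta\int_0^TB\,\di t\leq3E(0)$ for all $T\geq0$.
Equation \eqref{eq:Model} is invariant under $t\mapsto-t$, so this proves
\eqref{eq:EnergyBound} and \eqref{eq:Classical}.

\section{The refinement at the trapped set}

\subsection{The equation for a localised mode}
Fix $\chi\in C_c^\infty((-1,1))$ with $\chi=1$ on $[-1/2,1/2]$, and let
$U=\chi(x)u$ and $a=1+x^2$. Then
\begin{align*}
a(-\pt^2+\px^2)U+(\Slap-N)U
=\Phi:=a\left(2\chi'\px u+\chi''u-i\epsilon W\chi u\right).
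\end{align*}
With $\|\cdot\|$ denoting the norm of $L^2(M)$, estimate
\eqref{eq:Classical} gives
\begin{align}
\|U\|^2+\|\px U\|^2+\|\Phi\|^2\lesssim E(0).
\label{eq:Known}
\end{align}
We may thus take the Fourier transform in $t$, with dual variable $\tau$,
and expand in spherical harmonics. Let $v(x)$ and $F(x)$ be corresponding
coefficients of $U$ and $\Phi$, of degree $\ell$. For almost every
$\tau$, they lie in $L^2(\Reals)$, are supported in $[-1,1]$, and satisfy
\begin{align}
av''+(\sigma+\tau^2x^2)v=F,
\qquad \sigma=\tau^2-\ell(\ell+1)-N\leq\tau^2 .
\label{eq:ODE}
\end{align}
In particular $v\in H^2(\Reals)$. We shall prove that, with an absolute
constant,
\begin{align}
\tau^2\int|x|^{1/2}|v|^2\lesssim\int|F|^2
\qquad\text{for }|\tau|\geq8 .
\label{eq:Mode}
\end{align}
Until subsection \ref{ss:Closing}, all integrals are over $x\in[-1,1]$.
There are no boundary terms, because $v$ and $v'$ vanish at $x=\pm1$.

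\subsection{The weight and the error terms}
Define $\rho>0$ and the weight $g$ by
\begin{align*}
\tau^2\rho^2=\max(\sigma,8|\tau|),\qquad g=(\rho^2+x^2)^{-3/4}.
\end{align*}
Then $8/|\tau|\leq\rho^2\leq1$, and
\begin{align}
-g'=\frac32\,\frac{xg}{\rho^2+x^2},
\qquad a|g'|\leq\frac32\rho^{-2}|x|g .
\label{eq:Weight}
\end{align}
The quantities to be estimated are
\begin{align*}
X=\int g\left(|v'|^2+\tau^2x^2|v|^2\right),
\qquad Y=\tau^2\rho^2\int g|v|^2 .
\end{align*}
Since $(\rho^2+x^2)g\geq|x|^{1/2}$, the left-hand side of \eqref{eq:Mode}
is at most $X+Y$. Two error terms will occur, and both are bounded by
the Cauchy--Schwarz inequality:
\begin{align}
Z&:=\rho^{-2}\int g|x||v||v'|\leq\frac{X}{2|\tau|\rho^2}\leq\frac{X}{16},
\label{eq:Z}\\
S&:=\int g\left(2|x||v'|+|v|\right)|F|
\leq3(X+Y)^{1/2}\Big(\int|F|^2\Big)^{1/2}.
\label{eq:S}
\end{align}
In \eqref{eq:S} we used $x^2g\leq1$ and $g\leq\rho^{-2}\leq\tau^2\rho^2$.
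To prove \eqref{eq:Mode}, it is therefore enough to show that
$X+Y\lesssim S$.

\subsection{The Morawetz estimate for a single mode}
Let
\begin{align*}
Q=a|v'|^2+(\sigma+\tau^2x^2)|v|^2,\qquad L=a\Re(\vb v').
\end{align*}
From \eqref{eq:ODE},
\begin{align}
Q'&=2x\left(|v'|^2+\tau^2|v|^2\right)+2\Re(\vb'F),\nonumber\\
L'&=a|v'|^2-(\sigma+\tau^2x^2)|v|^2+2x\Re(\vb v')+\Re(\vb F).
\label{eq:L}
\end{align}
The terms containing $\sigma$ cancel in
\begin{align*}
(xQ+L)'=2(a+x^2)|v'|^2+2\tau^2x^2|v|^2+2x\Re(\vb v')
+\Re\big((2x\vb'+\vb)F\big),
\end{align*}
so that
\begin{align*}
\int g\,(xQ+L)'\geq2\int g\left(a|v'|^2+\tau^2x^2|v|^2\right)-2Z-S .
\end{align*}
On the other hand, $\sigma+\tau^2x^2\leq\tau^2(\rho^2+x^2)$, and so
\eqref{eq:Weight} gives
\begin{align*}
-\int g'\,(xQ+L)
\leq\frac32\int g\left(a|v'|^2+\tau^2x^2|v|^2\right)+\frac32Z .
\end{align*}
The two left-hand sides are equal. Hence $\frac12X\leq\frac72Z+S$, and
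\eqref{eq:Z} yields $X\leq4S$.

It remains to bound $Y$. If $\tau^2\rho^2=\sigma$, we integrate
\eqref{eq:L} against $g$ and use $a\leq2$ and \eqref{eq:Weight}, to find
\begin{align*}
Y\leq\int g\,(\sigma+\tau^2x^2)|v|^2
\leq2X+2Z+S+\int g'L\leq2X+\tfrac72Z+S\leq3X+S .
\end{align*}
Otherwise $\tau^2\rho^4=64$. We then write $g=(xg)'-xg'$ and integrate by
parts, as in the uncertainty principle, to find
\begin{align*}
Y=-\tau^2\rho^2\int\left(2xg\Re(\vb v')+xg'|v|^2\right)
\leq128Z+\tfrac32X\leq10X .
\end{align*}
In both cases $X+Y\lesssim S$, which proves \eqref{eq:Mode}.

\subsection{Closing the refined estimate}\label{ss:Closing}
We sum \eqref{eq:Mode} over the spherical harmonics and integrate over
$|\tau|\geq8$. The frequencies $|\tau|<8$ contribute at most $64\|U\|^2$.
By Plancherel's theorem and \eqref{eq:Known},
\begin{align*}
\big\||x|^{1/4}\pt U\big\|^2\lesssim\|\Phi\|^2+\|U\|^2\lesssim E(0).
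\end{align*}
Since $\sup_x|U|^2\leq2\int|\px U|^2\,\di x$ and $|x|^{-1/2}$ is
integrable on $[-1,1]$, we also have
$\||x|^{-1/4}U\|^2\lesssim\|\px U\|^2\lesssim E(0)$. Thus
\begin{align*}
\int_{M\cap\{|x|\leq1/2\}}|u||\pt u|
\leq\big\||x|^{-1/4}U\big\|\,\big\||x|^{1/4}\pt U\big\|\lesssim E(0).
\end{align*}
For $|x|\geq1/2$, the integrand in \eqref{eq:Refined} is at most
$(|u|^2+|\pt u|^2)/(1+|x|^3)$, which is bounded by a multiple of the
integrand of $B$. This proves \eqref{eq:Refined} and completes the proof
of theorem \ref{thm:Main}.

\begin{remark}\label{rem:Modulus}
Let $\widehat U$ be the Fourier transform of $U$ in $t$. If one wants
only half a time derivative in $L^2$, then the mode analysis is
unnecessary: writing $1=\px x$ and using \eqref{eq:Classical} gives
\begin{align*}
\big\||\tau|^{1/2}\widehat U\big\|^2
\leq2\|x\pt U\|\,\|\px U\|\lesssim E(0).
\end{align*}
Estimate \eqref{eq:Refined} is of a different kind. In the arXiv version
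of \cite{ABN}, it is inferred from bounds on $U$, $\px U$, $x\pt U$, and
$|\tau|^{3/5}\widehat U$ in $L^2$. However, if
$\phi\in C_c^\infty((-1,1))$ equals $1$ near $0$, then all four norms
remain bounded for
\begin{align*}
U_n=\phi(t)\left(\phi(x)+n^{-2/5}e^{int}\phi(n^{1/2}x)\right),
\end{align*}
while $\int|U_n||\pt U_n|\gtrsim n^{1/10}$. These functions are not
solutions, but they show that a further use of the equation, such as
\eqref{eq:Mode}, is needed to obtain \eqref{eq:Refined} as stated.
\end{remark}

\end{document}
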